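\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\eps{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\ka{\kappa}
\def\U{\mathbf U}
\def\V{\mathbf V}
\def\R{\mathbb R}
\def\ul{\mathrm{ul}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Smooth Transonic Flows between Two Cylinders:\\ A Sharp Criterion for Structural Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider all smooth cylindrically symmetric transonic Euler flows with nonzero radial velocity between two infinite cylinders. They may move inward or outward and may have an axial velocity. The tangential velocity is prescribed on the subsonic cylinder, the Bernoulli function and the entropy on either cylinder, and an arbitrary function of the state on the supersonic cylinder. We prove that the flow is structurally stable under three dimensional perturbations if and only if this function satisfies an explicit algebraic inequality. Stability holds in uniformly local $H^s$ spaces, $s\ge3$, without loss of derivatives, and the two cylinders may be deformed as well. For outward flows we also show that the usual set of entrance data leads to instability, and we give entrance data for which the problem with prescribed exit pressure is stable.
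\end{abstract}

\begin{center}
\begin{minipage}{5.2in}
Mathematics Subject Classifications 2020: 76H05, 35M12, 35Q31.\\
Key words: smooth transonic spiral flows, mixed type, multiplier, vorticity, oblique boundary condition, turning point.
\end{minipage}
\end{center}

\section{Introduction and main results}

This paper deals with smooth transonic solutions of the steady Euler system
\begin{equation}\label{euler}
\dv(\rho\mathbf u)=0,\qquad \rho\,\mathbf u\cdot\nabla\mathbf u+\nabla p=0,\qquad \mathbf u\cdot\nabla S=0
\end{equation}
for a polytropic gas, $p=e^S\rho^\ga$ with $\ga>1$. The sound speed and the Bernoulli function are given by $c^2=\ga p/\rho$ and $B=\frac12|\mathbf u|^2+\frac{c^2}{\ga-1}$. In cylindrical coordinates $(r,\theta,z)$ write $\mathbf u=U_1\mathbf e_r+U_2\mathbf e_\theta+U_3\mathbf e_z$, and put $\U=(U_1,U_2,U_3)$, $\mathbf M=\U/c$ and $\V=(\U,B,S)$.

A \emph{background flow} is a smooth solution $\V_b(r)$ of \eqref{euler} on $0<r_0\le r\le r_1$ with $\rho_b>0$, $U_{b1}\not\equiv0$ and $|\mathbf M_b(r_0)|>1>|\mathbf M_b(r_1)|$.

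\begin{proposition}\label{background}
A background flow is real analytic, and
\[
r\rho_bU_{b1}=\ka_1\neq0,\quad rU_{b2}=\ka_2,\quad U_{b3}=\ka_3,\quad B_b=B_0,\quad S_b=S_0
\]
are constant. Moreover $K:=c_b^2-U_{b1}^2>0$ and $(|\mathbf M_b|^2)'<0$, so there is exactly one sonic radius $r_c$.
\end{proposition}

For $\ka_3=0$ these are the spiral flows of Courant and Friedrichs \cite[Section 104]{CF}; see also \cite{WXY0}. They accelerate inward if $\ka_1<0$ and decelerate outward if $\ka_1>0$.

Let $\Sigma=(\R/2\pi\mathbb Z)\times\R$, $\Om=(r_0,r_1)\times\Sigma$ and $\Ga_j=\{r_j\}\times\Sigma$. Given small functions $h=(h_0,h_1)$ of $(\theta,z)$, we seek a flow in the domain $r_0+h_0<r<r_1+h_1$. This domain is the image of $\Om$ under the map $\Phi$ sending $x=(x^1,x')=(x^1,x^2,x^3)$ to the point with cylindrical coordinates $(R(x),x^2,x^3)$, where
\[
R(x)=x^1+\frac{r_1-x^1}{r_1-r_0}h_0(x')+\frac{x^1-r_0}{r_1-r_0}h_1(x').
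\]
All unknowns are regarded as functions on $\Om$ by composition with $\Phi$. Set $v_i=\mathbf u\cdot\p_i\Phi$, so that $v=(U_1,rU_2,U_3)$ when $h=0$. The boundary conditions are
\begin{equation}\label{bc}
\begin{cases}
\mathcal G(\V)=\mathcal G(\V_b(r_0))+f_1&\text{on }\Ga_0,\\
v_2=\ka_2+f_2,\quad v_3=\ka_3+f_3&\text{on }\Ga_1,\\
B=B_0+f_4,\quad S=S_0+f_5&\text{on }\Ga_*.
\end{cases}
\end{equation}
Here $\mathcal G$ is any smooth real function defined near $\V_b(r_0)$. The surface $\Ga_*$ is either $\Ga_0$ or $\Ga_1$, the natural choice being the entrance.

\begin{definition}
Let $(\ell_1,\ell_2,\ell_3)=\nabla_{\U}\mathcal G(\V_b(r_0))$. We call $\mathcal G$ \emph{admissible} if, at $r=r_0$,
\begin{equation}\label{adm}
\ell_1\neq0\quad\text{and}\quad\sum_{j=2,3}\big(K\ell_j+\ell_1U_{b1}U_{bj}\big)^2>K\big(U_{b2}\ell_3-U_{b3}\ell_2\big)^2 .
\end{equation}
\end{definition}

\noindent{\bf Notation.} $\|y\|_k=\sup_{z_0}\|y\|_{H^k(\Om\cap\{|z-z_0|<1\})}$ is the norm of the uniformly local space $H^k_\ul(\Om)$, and $|y|_k$ is the corresponding norm on $\Sigma$. These spaces contain both decaying functions and functions of any period in $z$. We write $|y|_{k,\Ga_j}$ for the norm of a trace, and
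\[
\|y\|_{k,*}=\|y\|_k+|y|_{k,\Ga_0}+|y|_{k,\Ga_1}.
\]
Throughout, $s\ge3$ is an integer. Repeated indices are summed, over $1,2,3$ if Latin and over $2,3$ if Greek.

\begin{theorem}\label{main}
Let a background flow and an admissible $\mathcal G$ be given. There are $\eps_0,\delta_0,C>0$ such that, whenever $\eps:=|f|_s+\|h\|_{C^{s+2}(\Sigma)}\le\eps_0$, the problem \eqref{euler}, \eqref{bc} has a solution with
\begin{equation}\label{est}
\|\V-\V_b\|_{s,*}\le C\eps .
\end{equation}
It is the only solution with $\|\V-\V_b\|_s\le\delta_0$. Its sonic points form a surface $r=\Upsilon(\theta,z)$ with $\|\Upsilon-r_c\|_{C^{s-2}}\le C\eps$, and the velocity is nowhere orthogonal to this surface.

Every translation of $\Sigma$ that preserves $(f,h)$ preserves $\V$. If $(f,h)\to0$ as $z\to\pm\infty$, then $\V\to\V_b$ as $z\to\pm\infty$.
\end{theorem}

The hypothesis on $\mathcal G$ is also necessary.

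\begin{theorem}\label{sharp}
Let a background flow and a period $Z>0$ be given, and let $h=0$.

{\rm(i)} If $\mathcal G$ is not admissible, there is $f\in H^s_\ul(\Sigma)$, $Z$-periodic in $z$, with the following property. There is no sequence $\eps_j\downarrow0$ for which \eqref{euler}, \eqref{bc} with data $\eps_jf$ has solutions, periodic or not, satisfying $\|\V_j-\V_b\|_s=O(\eps_j)$.

{\rm(ii)} The same conclusion holds for the problem in which $(U_2,U_3,B,S)$ is prescribed on $\Ga_0$ and $\mathcal G(\V)$ on $\Ga_1$, for every $\mathcal G$ with $\p_{U_1}\mathcal G(\V_b(r_1))\neq0$.
\end{theorem}

For an outward flow, \eqref{bc} prescribes the tangential velocity at the exit. By part (ii) it cannot be moved to the entrance in exchange for the exit pressure. The exit pressure can nevertheless be prescribed. Let $\ka_1>0$, $\ka_3=0$, $h=0$, and consider $Z$-periodic flows with
\begin{equation}\label{bcout}
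\begin{cases}
U_1-l_0U_2=U_{b1}-l_0U_{b2}+f_1,\quad B=B_0+f_4,\quad S=S_0+f_5&\text{on }\Ga_0,\\
\p_\theta U_3-r_0\p_zU_2=\varpi_0,\quad\text{the mean of }U_3\text{ equals }\bar f&\text{on }\Ga_0,\\
p=p_b+f_6&\text{on }\Ga_1.
\end{cases}
\end{equation}
Here $l_0,\bar f\in\R$, and $\varpi_0$ ($r_0$ times the normal vorticity) has mean zero. Put
\[
l_*=\frac{M_{b1}M_{b2}}{1-M_{b1}^2}(r_0).
\]

\begin{theorem}\label{outward}
There is a countable set $\mathcal S\subset\{l:(l-l_*)\ka_2\le0\}$, depending on the background flow and $Z$, such that the following holds for $l_0\notin\mathcal S$. If the data are $Z$-periodic and $\eps:=|(f_1,f_4,f_5,f_6)|_s+|\varpi_0|_{s-1}+|\bar f|$ is small, then \eqref{euler}, \eqref{bcout} has a $Z$-periodic solution satisfying \eqref{est}. It is the only such solution in a fixed $H^s_\ul$ neighbourhood of $\V_b$, and its sonic surface is as in Theorem \ref{main}.
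\end{theorem}

\begin{remark}
The starting point of this work is the theorem of Weng, Xin and Yuan \cite[Theorem 1.2]{WXY} on planar perturbations of inward flows with $\ka_3=0$ and $\mathcal G=U_1-l_0U_2$. It assumes $1<\ga<3$, $(3-\ga)|\mathbf M_b(r_0)|^2<4$, and that $l_0$ lies outside an interval centred at $l_*$. For this $\mathcal G$, condition \eqref{adm} says only that $l_0\ne l_*$. Planar data with $f_3=0$ give planar solutions, so Theorem \ref{main} with $\Ga_*=\Ga_0$ also settles the stability of rotational decelerating flows, left open in \cite[Remark 1.8]{WXY}. In \cite{WXY}, smoother data for $B,S$ are required, and $B,S$ are obtained with one more derivative than $\U$. Here all data and unknowns have the same regularity.
\end{remark}

\begin{remark}
The closest earlier result is that of Weng and Yang \cite{WY}. For inward flows with $\ka_3=0$ and $h=0$, and with no restriction on $\ga$ or the Mach number, they prove stability under periodic three dimensional $H^4$ perturbations. Their exit conditions are $\mathcal G=p$ and $\mathcal G=U_1+l_2U_2+l_3U_3$ with $(l_2,l_3)$ in a certain ellipse. They also show that stability fails for some $r_0$ and some $l_2$ outside the ellipse, and they leave outward flows open \cite[Remark 1.3]{WY}. By Theorems \ref{main} and \ref{sharp}, the exact stability region is the unbounded double wedge
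\[
\big((1-M_{b1}^2)l_2+M_{b1}M_{b2}\big)^2>(1-M_{b1}^2)(|\mathbf M_b|^2-1)\,l_3^2\qquad\text{at }r=r_0 .
\]
Their ellipse lies in one half of it. Theorem \ref{sharp}(ii) shows that the literal outward counterpart of their theorem is false, and Theorem \ref{outward} provides a replacement.
\end{remark}

\begin{remark}
For every background flow, the radial velocity, the pressure, the density, the speed and the Mach number are admissible: the right side of the inequality in \eqref{adm} vanishes and the left side does not. The mass flux $\rho U_1$ is never admissible, because the left side vanishes.
\end{remark}

\begin{remark}
The constant $\eps_0$ depends on $s$. The data in Theorem \ref{sharp} may depend on $z$, so that theorem does not decide the case $l_0=l_*$ within the planar class. We do not determine the set $\mathcal S$.
\end{remark}

Smooth transonic flows are in general not stable, as Morawetz \cite{Mo} showed for flows past profiles. Positive results for nozzle flows were obtained by Kuz'min \cite{Ku} and by Wang and Xin \cite{WaX}, and for a quasi two dimensional model by Weng and Xin \cite{WX23}. Besides \cite{WXY,WY}, spiral flows were studied by Ke and Weng \cite{KW} under helical perturbations of small step. Theorem \ref{main} covers every step.

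The proofs have three ingredients. The first is a multiplier of Friedrichs type \cite{Fr}. It has the same form as those in \cite{WXY} and in Khuri \cite{Kh}, but we leave the size of its tangential part free. Together with a monotonicity property of the background flow, this gives an energy estimate for every admissible $\mathcal G$. The second is a splitting of the velocity into a gradient and a divergence free field $w$. The vorticity is found as in the deformation-curl decomposition of Weng and Xin \cite{WX19}. We continue it across the boundary by transport, and interior elliptic estimates then show that $\mathbf u\cdot\nabla w$ is as regular as $w$. This removes the loss of derivatives met in \cite{WXY}. Related splittings for unsteady flows appear in Goldstein \cite{Go} and Q. Wang \cite{QW}. The third is a turning point analysis, which produces almost resonant modes when \eqref{adm} fails. The passage from linear to nonlinear instability is a limiting argument, as in \cite{WY}.

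Section \ref{sec2} concerns the background flow. Theorems \ref{main} and \ref{outward} are proved in Section \ref{sec3}, and Theorem \ref{sharp} in Section \ref{sec4}.

\section{Some properties of the background flow}\label{sec2}

In this section we omit the subscript $b$ on flow quantities, and we put $q^2=U_1^2+U_2^2$ and $\varrho=\rho'/\rho$.

\begin{proof}[Proof of Proposition \ref{background}]
The continuity equation gives $r\rho U_1=\ka_1\ne0$. Hence the transported quantities $rU_2,U_3,B,S$ are constant. Differentiating $B=B_0$ gives
\begin{equation}\label{ode}
rK\varrho=q^2>0,\qquad (c^2)'=(\ga-1)c^2\varrho,\qquad (q^2)'=-2c^2\varrho .
\end{equation}
So $K$ has no zero, and $K>0$ because $K(r_1)>0$. Thus $\rho$ solves an analytic ODE, $\varrho>0$, and $(|\mathbf M|^2)'<0$.
\end{proof}

Let $(u^1,u^2,u^3)=(U_1,U_2/r,U_3)$ and $(g_b^{ij})=\operatorname{diag}(1,r^{-2},1)$. The linearization of $r\dv(\rho\mathbf u)$ at fixed $B,S$, in the direction $\nabla\phi$, is
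\begin{equation}\label{Lb}
L_b\phi=\p_i\big(r\rho(g_b^{ij}-c^{-2}u^iu^j)\p_j\phi\big)=N(aN\phi)+mG^{\mu\nu}\p_\mu\p_\nu\phi .
\end{equation}
The second form is obtained by completing the square in $\p_1$. In it,
\[
N=\p_1+N^\mu\p_\mu,\qquad N^\mu=-\frac{U_1u^\mu}{K},\qquad a=\frac{r\rho K}{c^2},\qquad m=\frac{\rho}{rK},
\]
and for $\xi=(\xi_2,\xi_3)=(n,\zeta)$,
\[
G(r,\xi)=G^{\mu\nu}\xi_\mu\xi_\nu=K(n^2+r^2\zeta^2)-(U_2n+rU_3\zeta)^2 .
\]
As a form in $(n,r\zeta)$, $G$ has the eigenvalues $K$ and $c^2-|\U|^2$. It is therefore positive definite for $r>r_c$, and nondegenerate and indefinite for $r<r_c$. A Fourier mode
\begin{equation}\label{mode}
\phi=\varphi(r)\exp\Big(i\xi_\mu\Big(x^\mu-\int_{r_0}^rN^\mu\,dr\Big)\Big)
\quad\text{solves $L_b\phi=0$ if and only if}\quad (a\varphi')'=mG\varphi .
\end{equation}

\begin{proposition}\label{key}
The form $\p_rG(r,\cdot)$ is positive definite on $[r_0,r_1]$. Moreover, there is a smooth $W(r)>0$ such that $(W/(am))'<0$ and $\p_r(WG)$ is positive definite on $[r_0,r_1]$.
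\end{proposition}

\begin{proof}
The quantity $c_*^2=c^2+\frac{\ga-1}2q^2$ is constant, and $c_*^2>\ka_3^2$ because the flow is subsonic at $r_1$. We have
\[
G=(c^2-q^2)n^2-2\ka_2\ka_3n\zeta+\Big(r^2(c_*^2-\ka_3^2)-\frac{\ga+1}2\frac{\ka_1^2}{\rho^2}-\frac{\ga-1}2\ka_2^2\Big)\zeta^2 .
\]
The mixed term does not depend on $r$. By \eqref{ode},
\[
\p_rG=(\ga+1)\varrho\,(c^2n^2+r^2U_1^2\zeta^2)+2r(c_*^2-\ka_3^2)\zeta^2,
\]
which is positive definite. Since $am=\rho^2/c^2$ is a constant multiple of $\rho^{3-\ga}$, we may take $W=1$ if $\ga<3$.

Let $\ga\ge3$. It suffices to show that $Q=\p_rG-(\ga-3)\varrho G$ is positive definite, for then $W=\rho^{3-\ga-\eta}$ works with $\eta>0$ small. Using $K\le c^2$ and $rK\varrho=q^2$, we get
\[
Q\ge\varrho\big(4c^2n^2+(\ga-3)(U_2n+r\ka_3\zeta)^2\big)+2r(c^2+q^2-\ka_3^2)\zeta^2 .
\]
This is positive if $\zeta=0\neq n$. For $\zeta=1$, put $t=(\ga-3)q^2$, minimize over $n$, and use $U_2^2\le q^2$ and $\varrho\ge q^2/(rc^2)$:
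\[
\frac{Q}{2r}\ge c^2+q^2-\ka_3^2\,\frac{4c^2-t}{4c^2+t}.
\]
The right side is positive, because $\ka_3^2<c_*^2\le(c^2+q^2)(1+\frac t{2c^2})$ and $(1+\frac t{2c^2})(4c^2-t)\le4c^2+t$.
\end{proof}

With $(\ell^1,\ell^2,\ell^3)=(\ell_1,\ell_2/r_0,\ell_3)$, the linearized boundary operator on $\Ga_0$ is
\[
\mathcal B=\ell^j\p_j=\ell_1N+\beta^\mu\p_\mu,\qquad\beta^\mu=\ell^\mu-\ell_1N^\mu(r_0).
\]
Let $t_j=K\ell_j+\ell_1U_1U_j$ at $r_0$, so that $\beta=(t_2/r_0,t_3)/K$. If $\beta\ne0$, the line $\beta\cdot\xi=0$ is spanned by $\xi=(-r_0t_3,t_2)$, and for this $\xi$
\[
G(r_0,\xi)=r_0^2K\big(t_2^2+t_3^2-K(U_2\ell_3-U_3\ell_2)^2\big).
\]
Hence \eqref{adm} is equivalent to
\begin{equation}\label{adm2}
\ell_1\neq0,\quad\text{and}\quad G(r_0,\xi)>0\ \text{ whenever }\xi\neq0\text{ and }\beta\cdot\xi=0 .
\end{equation}
For $\beta=0$ both conditions fail. Geometrically, \eqref{adm2} says that $\beta$ is timelike on $\Ga_0$.

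\section{Smooth transonic flows with nonzero vorticity}\label{sec3}

Since $s\ge3$, we have $H^s_\ul\subset C^{s-2}$ and
\begin{equation}\label{prod}
\begin{aligned}
\|y_1y_2\|_k&\le C\|y_1\|_{s-1}\|y_2\|_k&&(0\le k\le s-1),\\
\|[\p^\alpha,y_1]y_2\|_0&\le C\|y_1\|_s\|y_2\|_{k-1}&&(1\le|\alpha|\le k\le s).
\end{aligned}
\end{equation}
The same holds with ordinary Sobolev norms on $y_2$ and on the left. For $k\ge2$ the spaces $H^k_\ul(\Om)$ and $H^k_\ul(\Sigma)$ are algebras, and the usual estimates for composition with smooth functions hold in them.

\subsection{Energy estimates for the linearized problem}

Assume \eqref{adm2}. Let $L=L_b+P$, where $P=p^{ij}\p_i\p_j$, $p^{ij}=p^{ji}$ and $\|p^{ij}\|_s\le\delta$. Consider
\begin{equation}\label{lin}
L\phi=F\ \text{ in }\Om,\qquad\mathcal B\phi=\chi_0\ \text{ on }\Ga_0,\qquad\phi=\chi_1\ \text{ on }\Ga_1 .
\end{equation}
Put $T=\ell_1^{-1}\beta^\mu\p_\mu$ and $\mathcal M=\frac WmN+\Lambda T$, where $\Lambda$ is a constant.

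\begin{lemma}\label{basic}
One can fix $\Lambda$ so that, for small $\delta$ and all $\phi\in H^2(\Om)$,
\[
\|\phi\|_{H^1(\Om)}^2+\|\p\phi\|^2_{L^2(\Ga_0\cup\Ga_1)}\le C\int_\Om L\phi\,\mathcal M\phi\,dx+C'\big(\|\mathcal B\phi\|_{L^2(\Ga_0)}^2+\|\phi\|^2_{H^1(\Ga_1)}\big).
\]
\end{lemma}

\begin{proof}
Let $\psi=aN\phi$ and $\p'=(\p_2,\p_3)$. All coefficients of $L_b$ and $\mathcal M$ depend on $r$ only, and those of $T$ are constant. Integration by parts gives
\begin{align*}
\int_\Om L_b\phi\,\mathcal M\phi={}&\frac12\int_\Om\Big(-\Big(\frac W{am}\Big)'\psi^2+\big(\p_r(WG)\big)(r,\p'\phi)\Big)\\
&+\Big[\int_\Sigma\Big(\frac{W\psi^2}{2am}-\frac W2G(r,\p'\phi)+\Lambda\psi\,T\phi\Big)\Big]_{r=r_0}^{r=r_1}.
\end{align*}
By Proposition \ref{key}, the interior integrand is at least $C^{-1}|\p\phi|^2$.

On $\Ga_0$ we have $\psi=a(\ell_1^{-1}\mathcal B\phi-T\phi)$. The integrand there, with its sign, is therefore
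\[
a\Big(\Lambda-\frac W{2m}\Big)(T\phi)^2+\frac W2G(r_0,\p'\phi)
\]
plus quadratic terms containing the factor $\mathcal B\phi$. By \eqref{adm2} and the compactness of the unit circle, the displayed form is positive definite in $\p'\phi$ for large $\Lambda$. Fix such a $\Lambda$. The integrand on $\Ga_0$ is then at least $C^{-1}|\p\phi|^2-C|\mathcal B\phi|^2$, and that on $\Ga_1$ is at least $C^{-1}|\p\phi|^2-C|\p'\phi|^2$.

Writing $\mathcal M=\mathcal M^l\p_l$, we have
\[
P\phi\,\mathcal M\phi=\p_i(p^{ij}\p_j\phi\,\mathcal M\phi)-\tfrac12\p_l(\mathcal M^lp^{ij}\p_i\phi\,\p_j\phi)+O(\delta|\p\phi|^2).
\]
So the contribution of $P$ is absorbed when $\delta$ is small. Finally, $\|\phi\|_{L^2(\Om)}\le C(\|\p_1\phi\|_{L^2(\Om)}+\|\phi\|_{L^2(\Ga_1)})$.
\end{proof}

\begin{proposition}\label{linear}
Let $k\in\{s-1,s\}$ and let $\delta$ be small. Whenever the right side below is finite, \eqref{lin} has a unique solution $\phi\in H^{k+1}_\ul(\Om)$, and
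\[
\|\phi\|_{k+1}+\|\p\phi\|_{k,*}\le C\big(\|F\|_k+|\chi_0|_k+|\chi_1|_{k+1}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an a priori estimate.} Let $\Pi$ be the identity, or the orthogonal projection $\Pi_\lambda$ of $L^2(\Sigma)$ onto the frequencies $|\xi|\le\lambda$. It commutes with $L_b$, $\mathcal B$, $\mathcal M$ and all derivatives. Let $0\le\tau\le1$ and $1\le k\le s$. Suppose that $\phi=\Pi\phi\in H^{k+2}(\Om)$ solves \eqref{lin} with $L$ replaced by $L_b+\tau\Pi P$. We claim that
\begin{equation}\label{apriori}
\|\phi\|_{H^{k+1}}+\sum_{j=0,1}\|(\p\phi)|_{\Ga_j}\|_{H^k}\le CD,\qquad D=\|F\|_{H^k}+\|\chi_0\|_{H^k}+\|\chi_1\|_{H^{k+1}},
\end{equation}
with $C$ independent of $\Pi$ and $\tau$. For a tangential derivative $\p^\alpha$ with $|\alpha|\le k$,
\[
\int_\Om(L_b+\tau P)\p^\alpha\phi\;\mathcal M\p^\alpha\phi=\int_\Om\big(\p^\alpha F-\tau[\p^\alpha,P]\phi\big)\mathcal M\p^\alpha\phi .
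\]
Lemma \ref{basic} and \eqref{prod} thus bound $\sum_\alpha\|\p^\alpha\phi\|_{H^1}$, and the traces in \eqref{apriori}, by $C(D+\delta\|\phi\|_{H^{k+1}})$. Since $a>0$, induction on the number of normal derivatives gives
\[
\|\phi\|_{H^{k+1}}\le C\Big(\|L_b\phi\|_{H^{k-1}}+\sum_\alpha\|\p^\alpha\phi\|_{H^1}\Big).
\]
Also $\|L_b\phi\|_{H^{k-1}}\le D+C\delta\|\phi\|_{H^{k+1}}$. This proves \eqref{apriori} for small $\delta$.

\emph{Step 2: data in ordinary Sobolev spaces.} Let $\Pi=\Pi_\lambda$. The equation and \eqref{apriori} give
\[
\|\phi\|_{H^{k+2}}\le C\|\p_1^2\phi\|_{H^k}+C_\lambda D\le C\delta\|\phi\|_{H^{k+2}}+C'_\lambda D
\]
with $C$ independent of $\lambda$. So the operators $\phi\mapsto(F,\chi_0,\chi_1)$ from $\Pi H^{k+2}(\Om)$ to $\Pi H^k(\Om)\times(\Pi L^2(\Sigma))^2$ are bounded below, uniformly in $\tau$.

For $\tau=0$ the Fourier transform in $x'$ gives a two point problem for an ODE at each $\xi$. Its homogeneous version has only the zero solution, since the proof of Lemma \ref{basic} applies to a single mode if one integrates over a period in $z$. Hence it is uniquely solvable, with an inverse that is continuous in $\zeta$ and so bounded for $|\xi|\le\lambda$. The operator is therefore onto for $\tau=0$, and by the method of continuity also for $\tau=1$.

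Solve with the data $\Pi_\lambda(F,\chi_0,\chi_1)$ and take a weak limit as $\lambda\to\infty$. This gives a solution of \eqref{lin} satisfying \eqref{apriori}. It is unique in $H^2(\Om)$ by Lemma \ref{basic}.

\emph{Step 3: uniformly local data.} Let $\eta_j=\exp(\sigma\sqrt{1+(z-j)^2})$, $j\in\mathbb Z$. Conjugation by $\eta_j^{\pm1}$ changes $L$ by an operator of norm $O(\sigma)$ from $H^{k+1}$ to $H^k$. It changes $\mathcal B$ by multiplication with a function that is $O(\sigma)$ in $C^s$. For a small fixed $\sigma>0$, a Neumann series shows that the conjugated problems are uniquely solvable and obey \eqref{apriori}, uniformly in $j$.

Split the data by a partition of unity into pieces supported in $|z-j|\le1$. The solution $\phi_j$ for the $j$th piece satisfies \eqref{apriori} with the weight $\eta_j$. Hence $\sum_j\phi_j$ converges locally and has the asserted bound. If $\phi\in H^{k+1}_\ul$ solves the homogeneous problem, then $\eta_0^{-1}\phi\in H^{k+1}$ solves a conjugated homogeneous problem, so $\phi=0$.
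\end{proof}

\subsection{The vortical part of the velocity}

Fix a slab $\tilde\Om=(\tilde r_0,\tilde r_1)\times\Sigma$ with $0<\tilde r_0<r_0<r_1<\tilde r_1$, thin enough that the background flow extends to its closure. Norms on $\tilde\Om$ are written $\|\cdot\|_{k,\sim}$. Let $g$ be the pullback of the Euclidean metric by $\Phi$. Then $\hat g=g-g_b$ is $O(\eps)$ in $C^{s+1}(\tilde\Om)$. For a $1$-form $w$ we write $(dw)_{ij}=\p_iw_j-\p_jw_i$ and $\dv_gw=g^{ij}\p_iw_j+J^jw_j$, where $J^j\in C^s$.

Let $X=\p_1+X^\mu\p_\mu$ with $\|X^\mu\|_{s,\sim}\le C$. It acts on forms componentwise. We use the standard energy estimate for transport equations, with $x^1$ as time. It is uniformly local because the speed of propagation is finite. Suppose that $Xy=F$ and $k\le s$, or that $\p_1y+\p_\mu(X^\mu y)=F$ and $k\le s-1$. Then the Cauchy problem with data on $\Ga_j$ is uniquely solvable in $\tilde\Om$, and
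\begin{equation}\label{transport}
\|y\|_{k,\sim}+\sup_r|y(r,\cdot)|_k\le C\big(|y|_{k,\Ga_j}+\|F\|_{k,\sim}\big).
\end{equation}

\begin{lemma}\label{gain}
Let $k\in\{s-1,s\}$. Let $\om$ be a closed $2$-form on $\tilde\Om$ with $\om_{23}=\p_2f_3-\p_3f_2$ on $\Ga_1$, and suppose that
\[
D=\|\om\|_{k-1,\sim}+\|X\om\|_{k-1,\sim}+|(f_2,f_3)|_k<\infty .
\]
There are a $1$-form $w$ and a function $\chi$ on $\Sigma$, linear in $(\om,f_2,f_3)$ and independent of $X$, such that
\[
dw=\om,\quad\dv_gw=0\ \text{ in }\Om,\qquad w_\mu+\p_\mu\chi=f_\mu\ \text{ on }\Ga_1,
\]
and
\[
\|w\|_{k,*}+\|Xw\|_k+|\chi|_{k+1}\le CD .
\]
\end{lemma}

\begin{proof}
Put $w^0_1=0$ and $w^0_\mu=f_\mu+\int_{r_1}^{x^1}\om_{1\mu}\,dr$. Then $dw^0=\om$, because $\om$ is closed. Let $\phi_0$ be the weak solution of $\dv_g(w^0-d\phi_0)=0$ in $\tilde\Om$ that vanishes on $\p\tilde\Om$. The Lax--Milgram lemma, Poincar\'e's inequality in $x^1$ and the weights of Step 3 above give a unique such $\phi_0\in H^1_\ul$, with $\|\phi_0\|_{1,\sim}\le CD$. Set $w=w^0-d\phi_0$ and $\chi=\phi_0|_{\Ga_1}$. The three identities hold.

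Choose a slab $\Om'$ strictly between $\Om$ and $\tilde\Om$. Interior regularity for the elliptic system $(d,\dv_g)$ bounds $w$ in $H^k_\ul(\Om')$ by $CD$. Now
\[
d(Xw)=X\om+[d,X]w,\qquad\dv_g(Xw)=[\dv_g,X]w .
\]
Both commutators are first order operators with coefficients bounded in $H^{s-1}_\ul$. By \eqref{prod}, the right sides and $Xw$ itself are bounded by $CD$ in $H^{k-1}_\ul(\Om')$. A second use of interior regularity gives $\|Xw\|_k\le CD$.

For a tangential derivative with $|\alpha|\le k$, let $y=\p^\alpha w$. By \eqref{prod}, $\|y\|_0+\|Xy\|_0\le CD$. The field $X$ is Lipschitz and transversal to $\Ga_j$. Its $L^2$ energy inequality, justified by mollifying in $x'$, gives $|y|_{0,\Ga_j}\le C(\|y\|_0+\|Xy\|_0)$. This bounds the traces of $w$. Finally, $\p_\mu\chi=f_\mu-w_\mu|_{\Ga_1}$ and $|\chi|_0\le CD$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\emph{Reformulation.} Put $u^i=g^{ij}v_j$, $c^2=(\ga-1)(B-\frac12u^iv_i)$, $\vartheta=\frac{c^2}{\ga(\ga-1)}$ and $\om=dv$. Near the background flow, \eqref{euler} is equivalent to
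\begin{equation}\label{crocco}
u^i\p_iB=u^i\p_iS=0,\qquad u^i\om_{ij}=\vartheta\p_jS-\p_jB,\qquad(g^{ij}-c^{-2}u^iu^j)\nabla_iv_j=0,
\end{equation}
where $\nabla$ is the connection of $g$. Contracting with $u^j$ shows that the middle equation for $j=1$ follows from those for $j=2,3$ and the first two equations. Let
\[
X=\frac{u^i}{u^1}\p_i,\qquad\varpi=\om_{23},\qquad E_\mu=\frac{\vartheta\p_\mu S-\p_\mu B}{u^1}.
\]
The equations for $j=2,3$ read
\begin{equation}\label{om}
\om_{12}=E_2+X^3\varpi,\qquad\om_{13}=E_3-X^2\varpi .
\end{equation}
A $2$-form satisfying \eqref{om} is closed if and only if
\begin{equation}\label{varpi}
\p_1\varpi+\p_\mu(X^\mu\varpi)=\p_2E_3-\p_3E_2=\{\vartheta/u^1,S\}-\{1/u^1,B\},
\end{equation}
where $\{y_1,y_2\}=\p_2y_1\p_3y_2-\p_3y_1\p_2y_2$. No second derivatives occur on the right.

Let $v_b=(U_{b1},\ka_2,\ka_3)$, which is closed, and let hats denote differences from the background. Put $A^{ij}=x^1\rho_b(g^{ij}-c^{-2}u^iu^j)$, and write $L_b=A_b^{ij}\p_i\p_j+b^j(x^1)\p_j$. For constant $B,S$, the last expression in \eqref{crocco} equals $\rho^{-1}\dv(\rho\mathbf u)$. By \eqref{Lb} and Taylor's formula, the last equation in \eqref{crocco} and the first condition in \eqref{bc} therefore take the form
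\begin{align}
A^{ij}\p_i\hat v_j+b^j\hat v_j+H(x^1;\hat v,\hat B,\hat g,\p\hat g)&=0\quad\ \text{in }\Om,\label{cont}\\
\ell^j\hat v_j+H_0(\hat v,\hat B,\hat S,h,\p h)&=f_1\quad\text{on }\Ga_0.\label{bcn}
\end{align}
The functions $H,H_0$ are smooth. They and their derivatives in $\hat v$ vanish when all arguments other than $x^1$ vanish.

\emph{The iteration.} Let $\delta_1$ be small and $\eps\le\delta_1$. Constants below do not depend on $\delta_1$. Given a $1$-form $y$ on $\Om$ with $\|y\|_s\le\delta_1$, extend it to $\tilde\Om$ by a fixed linear operator bounded in $H^{s-1}_\ul$ and $H^s_\ul$. Compute $u$ and $X$ from $v_b+y$.

(a) Solve $XB=XS=0$ in $\tilde\Om$ with the data \eqref{bc}. By \eqref{transport}, $\hat B$ and $\hat S$ are $O(\eps)$ in $H^s_\ul(\tilde\Om)$, and their traces are $O(\eps)$ in $H^s_\ul(\Sigma)$. From now on $c,\vartheta,E_\mu,A^{ij},H,H_0$ are evaluated with $y$ in place of $\hat v$ and with these $B,S$.

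(b) Solve \eqref{varpi} in $\tilde\Om$ with $\varpi=\p_2f_3-\p_3f_2$ on $\Ga_1$, and define the closed form $\om$ by \eqref{om}. By \eqref{transport}, $Y=(\varpi,\p'B,\p'S)$ is $O(\eps)$ in $H^{s-1}_\ul(\tilde\Om)$. From \eqref{om}, \eqref{varpi} and $X\p_\mu(B,S)=-\p_\mu X^\nu\,\p_\nu(B,S)$ we see that
\begin{equation}\label{structure}
\om=\mathcal P_0Y,\qquad X\om=\mathcal P_1Y .
\end{equation}
Here $\mathcal P_0,\mathcal P_1$ are smooth matrix functions of $(x^1,y,\hat B,\hat g)$, and $\mathcal P_1$ depends in addition affinely on $\p(y,\hat B,\hat g)$. Thus $\|\om\|_{s-1,\sim}+\|X\om\|_{s-1,\sim}\le C\eps$.

(c) Lemma \ref{gain} gives $w$ and $\chi$ with $\|w\|_{s,*}+\|Xw\|_s+|\chi|_{s+1}\le C\eps$.

(d) Solve \eqref{lin} with $L=A^{ij}\p_i\p_j+b^j\p_j$ and
\[
F=-A^{ij}\p_iw_j-b^jw_j-H,\qquad\chi_0=f_1-\ell^jw_j-H_0,\qquad\chi_1=\chi .
\]
Since $\dv_gw=0$,
\begin{equation}\label{noloss}
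A^{ij}\p_iw_j=-x^1\rho_b\big(J^jw_j+c^{-2}u^1u^jXw_j\big),
\end{equation}
and this is $O(\eps)$ in $H^s_\ul$. Also $\|A^{ij}-A_b^{ij}\|_s\le C\delta_1$ and $\chi_0\in H^{s-1}_\ul$. So Proposition \ref{linear} with $k=s-1$ defines $\phi$. We set $\mathcal Ty=w+d\phi$.

If moreover $\|y\|_{s,*}\le\delta\le\delta_1$, then $\|F\|_s+|\chi_0|_s\le C(\eps+\delta^2)$. Proposition \ref{linear} with $k=s$ then gives
\[
\|\phi\|_{s+1}+\|\mathcal Ty\|_{s,*}\le C_1(\eps+\delta^2).
\]
Hence, for small $\eps$, $\mathcal T$ maps the ball $\mathcal X=\{\|y\|_{s,*}\le2C_1\eps\}$ into itself.

\emph{Contraction.} Let $\|y^{(1)}\|_s\le\delta_1$ and $y^{(2)}\in\mathcal X$. A dot denotes the difference between the quantities built from $y^{(1)}$ and $y^{(2)}$. Put $\mathfrak n=\|\dot y\|_{s-1,*}$, so that $\|\dot X^\mu\|_{s-1,\sim}\le C\mathfrak n$.

The functions $\dot B,\dot S$ vanish on $\Ga_*$, and $X^{(1)}(\dot B,\dot S)=-\dot X^\mu\p_\mu(B^{(2)},S^{(2)})$. So they and their traces are $O(\eps\mathfrak n)$ in $H^{s-1}_\ul$. Next, $\dot\varpi$ vanishes on $\Ga_1$. The expression $\p_1\dot\varpi+\p_\mu(X^{(1)\mu}\dot\varpi)$ equals $-\p_\mu(\dot X^\mu\varpi^{(2)})$ plus the difference of the right sides of \eqref{varpi}. By \eqref{prod} this is $O(\eps\mathfrak n)$ in $H^{s-2}_\ul$. Thus $\|\dot Y\|_{s-2,\sim}\le C\eps\mathfrak n$. We now use \eqref{structure}, \eqref{prod} and
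\[
X^{(1)}\dot\om=(X^{(1)}\om^{(1)}-X^{(2)}\om^{(2)})-\dot X^\mu\p_\mu\om^{(2)}
\]
to get $\|\dot\om\|_{s-2,\sim}+\|X^{(1)}\dot\om\|_{s-2,\sim}\le C\eps\mathfrak n$. Lemma \ref{gain} with $k=s-1$ and $f_2=f_3=0$ gives
\[
\|\dot w\|_{s-1,*}+\|X^{(1)}\dot w\|_{s-1}+|\dot\chi|_s\le C\eps\mathfrak n .
\]
Therefore $X^{(1)}w^{(1)}-X^{(2)}w^{(2)}=X^{(1)}\dot w+\dot X^\mu\p_\mu w^{(2)}$ is $O(\eps\mathfrak n)$ in $H^{s-1}_\ul$. By \eqref{noloss} and the vanishing properties of $H,H_0$, we have $\|\dot F\|_{s-1}+|\dot\chi_0|_{s-1}\le C\delta_1\mathfrak n$. Finally, $L^{(1)}\dot\phi=\dot F-\dot A^{ij}\p_i\p_j\phi^{(2)}$, and $\|\phi^{(2)}\|_{s+1}\le C\eps$. Proposition \ref{linear} with $k=s-1$ yields
\begin{equation}\label{contraction}
\|\mathcal Ty^{(1)}-\mathcal Ty^{(2)}\|_{s-1,*}\le C\delta_1\mathfrak n\le\tfrac12\|y^{(1)}-y^{(2)}\|_{s-1,*}
\end{equation}
once $\delta_1$ is fixed small enough.

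By weak compactness, $\mathcal X$ is complete for $\|\cdot\|_{s-1,*}$. So $\mathcal T$ has a fixed point $\hat v\in\mathcal X$. For $v=v_b+\hat v$ we have $dv=\om$ in $\Om$, and $\hat v_\mu=w_\mu+\p_\mu\chi=f_\mu$ on $\Ga_1$. Steps (a), (b) and (d) give \eqref{crocco} and the remaining conditions in \eqref{bc}. The estimate \eqref{est} follows.

\emph{Uniqueness.} For small $\delta_0$ and $\eps_0$, any solution with $\|\V-\V_b\|_s\le\delta_0$ has $\|\hat v\|_s\le\delta_1$. Carry out (a)--(c) with $y=\hat v$. By uniqueness for transport equations, the resulting $B,S,\om$ agree in $\Om$ with those of the solution. So $\hat v-w$ is closed and has tangential part $d\chi$ on $\Ga_1$. It therefore equals $d\phi$, where $\phi=\chi+\int_{r_1}^{x^1}(\hat v_1-w_1)\,dr$. By \eqref{cont} and \eqref{bcn}, $\phi$ solves the problem in (d). Thus $\mathcal T\hat v=\hat v$, and \eqref{contraction} identifies $\hat v$ with the fixed point in $\mathcal X$.

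\emph{Remaining assertions.} We have $|\mathbf M|^2-|\mathbf M_b|^2=O(\eps)$ in $C^{s-2}$ and $(|\mathbf M_b|^2)'<0$, so the implicit function theorem gives $\Upsilon$. The velocity is not orthogonal to the sonic surface because $U_{b2}^2+U_{b3}^2=K>0$ at $r_c$. Invariance under translations follows from uniqueness. If $(f,h)\to0$ as $z\to\pm\infty$, every sequence of translates of $\V$ going to infinity has a subsequence converging in $C^1_{\rm loc}$. The limit is a solution with zero data that obeys $\|\V-\V_b\|_s\le\delta_0$, so it is $\V_b$. \qed

\subsection{Proof of Theorem \ref{outward}}

Now $\Sigma$ is replaced by the torus with periods $2\pi$ and $Z$. Note that $\ka_2\ne0$, since $\ka_3=0$. At fixed $B,S$ the linearized pressure is $-\rho_bu_b^j\hat v_j$. Up to nonzero factors, the linearized boundary operators on $\Ga_j$ are thus $\mathcal B_j=N+\beta_j\p_2$, where
\[
\beta_0=\frac{l_*-l_0}{r_0},\qquad\beta_1=\frac{c_b^2U_{b2}}{rKU_{b1}}(r_1).
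\]
In place of \eqref{lin} we seek $\tilde\phi=\phi+\ka\theta$, with $\ka\in\R$ and $\phi$ periodic and of mean zero on $\Ga_1$, such that
\begin{equation}\label{lin2}
L\tilde\phi=F\ \text{ in }\Om,\qquad\mathcal B_j\tilde\phi=\chi_j\ \text{ on }\Ga_j\quad(j=0,1).
\end{equation}

\emph{The exceptional set.} Consider the homogeneous problem with $P=0$. For a mode \eqref{mode} with $\xi\ne0$, the boundary conditions are $\varphi'+in\beta_j\varphi=0$ at $r_j$. If $n=0$, then $G>0$, and so $\varphi=0$. If $n\ne0$, the condition at $r_1$ determines $\varphi$ up to a factor, and a nonzero $\varphi$ satisfies the condition at $r_0$ for at most one $\beta_0$. Since $\operatorname{Im}(a\varphi'\bar\varphi)$ is constant, we then have
\[
a(r_0)\beta_0|\varphi(r_0)|^2=a(r_1)\beta_1|\varphi(r_1)|^2\ne0,
\]
so $\beta_0\beta_1>0$. For the zero mode $\varphi(r)+\ka\theta$, the function $aN\tilde\phi$ is constant and equals $-a(r_j)\beta_j\ka$ for both $j$. So this mode vanishes unless $a(r_0)\beta_0=a(r_1)\beta_1$.

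Let $\mathcal S$ consist of $l_*$ and the countably many $l_0$ just found. Since $\beta_1$ has the sign of $\ka_2$, it lies in the stated half line. Fix $l_0\notin\mathcal S$. Then $\mathcal B_0$ satisfies \eqref{adm2}.

\emph{The linear problem.} Let $\Pi,\tau,k$ and $\phi=\Pi\phi\in H^{k+2}$ be as in Step 1 of Proposition \ref{linear}. Suppose \eqref{lin2} holds with $L_b+\tau\Pi P$ in place of $L$, and put $D=\|F\|_{H^k}+\|(\chi_0,\chi_1)\|_{H^k}$. Let $\eta(r)$ be a cutoff that equals $1$ near $r_1$ and is supported in $r>r_c$. There $L_b$ is elliptic, and $\mathcal B_1$ is a real oblique derivative. The estimate for regular elliptic problems \cite[Chapter 2]{LM} gives
\[
\|\eta\phi\|_{H^{k+3/2}}\le C\big(\|L_b(\eta\phi)\|_{H^{k-1/2}}+\|\mathcal B_1\phi\|_{H^k(\Ga_1)}+\|\phi\|_{L^2}\big).
\]
We have $L_b(\eta\phi)=\eta(F-\ka L_b\theta)-\tau\Pi P(\eta\phi)+[L_b+\tau\Pi P,\eta]\phi$. The middle term is absorbed for small $\delta$. By the trace theorem,
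\[
\|\phi\|_{H^{k+1}(\Ga_1)}\le C(D+|\ka|+\|\phi\|_{H^{k+1/2}}).
\]
Insert this in \eqref{apriori} and interpolate:
\[
|\ka|+\|\phi\|_{H^{k+1}}+\sum_{j=0,1}\|(\p\phi)|_{\Ga_j}\|_{H^k}\le C(D+|\ka|+\|\phi\|_{L^2}).
\]
For small $\delta$ the last two terms can be omitted, uniformly in $\Pi$ and $\tau$. Otherwise there would be a sequence with $\delta\to0$, $D\to0$ and $|\ka|+\|\phi\|_{L^2}=1$. By Rellich's theorem a subsequence would converge to a nonzero solution of the homogeneous problem with $P=0$, which has been excluded.

For $\tau=0$ each Fourier mode is uniquely solvable. At $\xi=0$ there are three parameters, including $\ka$, and three conditions, including the normalization. Step 2 of Proposition \ref{linear} now applies unchanged. For $k\in\{s-1,s\}$ it gives a solution of \eqref{lin2} with
\[
\|\phi\|_{k+1}+\|d\tilde\phi\|_{k,*}\le C\big(\|F\|_k+|(\chi_0,\chi_1)|_k\big).
\]
The estimate with $k=1$ and $\Pi=I$ gives uniqueness in $H^3$.

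\emph{The nonlinear problem.} Repeat Section \ref{proofmain} with $\Ga_*=\Ga_0$ and the following changes.

In (b), solve \eqref{varpi} with $\varpi=\varpi_0$ on $\Ga_0$. Since \eqref{varpi} is in divergence form, $\varpi$ has mean zero on $\Ga_1$. Define $(f_2,f_3)=(-\p_3,\p_2)(\p_2^2+\p_3^2)^{-1}\varpi|_{\Ga_1}$. By \eqref{transport}, this pair is $O(\eps)$ in $H^s$, and its differences are $O(\eps\mathfrak n)$ in $H^{s-1}$.

In (c), add to $w$ the constant multiple of $dz$ that makes the mean of $w_3$ on $\Ga_0$ equal to $\bar f$.

In (d), write the pressure condition in the form \eqref{bcn}, solve \eqref{lin2} instead of \eqref{lin}, and set $\mathcal Ty=w+d\tilde\phi$.

The norm $\|\cdot\|_{k,*}$ controls the traces on both cylinders, so the bounds for $\mathcal T$ and \eqref{contraction} hold as before. For uniqueness, note that for any nearby solution $\hat v-w$ is closed and its third component has mean zero on $\Ga_0$. Hence it has the form $d\phi+\ka\,d\theta$, and $\hat v$ is a fixed point of $\mathcal T$. \qed

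\section{Instability for the remaining boundary conditions}\label{sec4}

Let $\mathcal C=\{\xi\in\R^2:G(r_0,\xi)<0\}$. This is the union of two opposite open convex cones. By Proposition \ref{key}, for $\xi\in\mathcal C$ the function $G(\cdot,\xi)$ has exactly one zero $r_*(\xi)$. The zero is simple and lies in $(r_0,r_c]$. Define
\[
\Theta(\xi)=\int_{r_0}^{r_*(\xi)}\sqrt{-mG/a}\,dr .
\]

\begin{lemma}\label{wkb}
Impose on the ODE in \eqref{mode} either $\varphi(r_1)=0$, or $\varphi'(r_1)+i(\beta'\cdot\xi)\varphi(r_1)=0$ with a fixed $\beta'\in\R^2$. Its solution can be normalized so that
\[
\varphi(r_0)=\cos(\Theta-\tfrac\pi4)+o(1),\qquad\varphi'(r_0)=\sqrt{-mG/a}\,\big|_{r_0}\big(\sin(\Theta-\tfrac\pi4)+o(1)\big)
\]
as $|\xi|\to\infty$ with $\xi/|\xi|$ in a compact subset of $\mathcal C$.
\end{lemma}

\begin{proof}
With $dt=dr/a$ and $\lambda=|\xi|$, the ODE becomes $\varphi_{tt}=\lambda^2Q\varphi$. Here $Q=amG(r,\xi/\lambda)$ has a single simple zero $t_*$, and $Q_t(t_*)>0$. Let $\varsigma(t)$ be the increasing function with $\varsigma\varsigma_t^2=Q$ and $\varsigma(t_*)=0$. By the turning point theorem \cite[Chapter 11, Theorem 3.1]{Ol}, there are real solutions $\varphi_A,\varphi_B$ approximated by $\varsigma_t^{-1/2}\mathrm{Ai}(\lambda^{2/3}\varsigma)$ and $\varsigma_t^{-1/2}\mathrm{Bi}(\lambda^{2/3}\varsigma)$. The errors in the functions and their first derivatives are $O(\lambda^{-1})$ relative to the corresponding Airy envelopes, uniformly in our compact family.

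At $r_1$, $\varphi_A$ and $\varphi_A'$ are exponentially small, while $\varphi_B$ and $\varphi_B'$ are real and exponentially large. So either boundary condition selects $\varphi_A+O(e^{-\lambda/C})\varphi_B$. The claim follows from $\mathrm{Ai}(-y)=\pi^{-1/2}y^{-1/4}(\cos(\frac23y^{3/2}-\frac\pi4)+o(1))$ as $y\to+\infty$, and the corresponding formula for $\mathrm{Ai}'$.
\end{proof}

\begin{lemma}\label{dense}
Let $\mathcal C'\subset\mathcal C$ be a nonempty open cone and let $\Theta_0\in\R$. There is a sequence in $\mathcal C'\cap(\mathbb Z\times\frac{2\pi}Z\mathbb Z)$ along which $|\xi|\to\infty$, $\xi/|\xi|$ converges to a point of $\mathcal C'$, and $\Theta(\xi)\to\Theta_0$ modulo $\pi$.
\end{lemma}

\begin{proof}
The function $\Theta$ is positive, homogeneous of degree one, and tends to zero at $\p\mathcal C$. It is real analytic in $\mathcal C$. To see this, write $-mG/a$ as $r_*-r$ times a positive analytic function, and substitute $r=r_*-\tau(r_*-r_0)$, $0\le\tau\le1$.

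Suppose $\p_\zeta\Theta$ were constant on an open subcone of $\mathcal C'$. By homogeneity and analyticity, $\Theta$ would then be linear on a component of $\mathcal C$. As it vanishes on the two independent boundary rays, it would be zero, which is false. So there is a unit vector $\xi_*\in\mathcal C'$ for which $\sigma=\frac{2\pi}Z\p_\zeta\Theta(\xi_*)\notin\pi\mathbb Q$.

Take lattice points $\xi$ with $|\xi|\to\infty$ and $\xi/|\xi|\to\xi_*$. For each fixed $l\in\mathbb N$,
\[
\Theta\big(\xi+(0,2\pi l/Z)\big)=\Theta(\xi)+l\sigma+o(1).
\]
For any $\eta>0$, finitely many multiples $l\sigma$ are $\eta$-dense modulo $\pi$. A diagonal choice gives the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: almost resonant modes.} Let $\varphi$ be as in Lemma \ref{wkb}. In case (i) we impose $\varphi(r_1)=0$. In case (ii) we impose the linearization of the condition on $\Ga_1$, which has the second form in that lemma. Put
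\[
\mathfrak d(\xi)=\begin{cases}\ell_1\varphi'(r_0)+i(\beta\cdot\xi)\varphi(r_0)&\text{in case (i)},\\ |\xi|\varphi(r_0)&\text{in case (ii)},\end{cases}
\qquad I(\xi)^2=\int_{r_0}^{r_1}\big(|\varphi'|^2+|\xi|^2|\varphi|^2\big)dr .
\]
The function $\mathcal E=a^2|\varphi'|^2-amG|\varphi|^2$ satisfies $\mathcal E'=-\p_r(amG)|\varphi|^2$. Hence $\mathcal E(r_0)\le CI^2$ with $C$ independent of $\xi$. By Lemma \ref{wkb}, this gives
\begin{equation}\label{lower}
|G(r_0,\xi)|^{1/2}\le CI(\xi)
\end{equation}
for large $|\xi|$, locally uniformly in $\xi/|\xi|\in\mathcal C$. The constant in \eqref{lower} does not depend on the direction.

In case (ii), and in case (i) with $\ell_1=0$, apply Lemma \ref{dense} with $\mathcal C'=\mathcal C$ and $\Theta_0=3\pi/4$. Then $\varphi(r_0)\to0$, so $\mathfrak d=o(|\xi|)=o(I)$.

In case (i) with $\ell_1\neq0$, the failure of \eqref{adm2} gives $\xi_0\neq0$ with $\beta\cdot\xi_0=0$ and $G(r_0,\xi_0)\le0$. For each $\eta>0$ the open cone
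\[
\mathcal C_\eta=\{\xi:(\beta\cdot\xi)^2<-\eta^2G(r_0,\xi)\}
\]
is nonempty. Indeed, it contains $\xi_0$ if $G(r_0,\xi_0)<0$. Otherwise, since $G(r_0,\cdot)$ is nondegenerate, there is $\xi_1$ with $\frac d{dt}G(r_0,\xi_0+t\xi_1)|_{t=0}<0$, and then $\xi_0+t\xi_1\in\mathcal C_\eta$ for small $t>0$. Apply Lemma \ref{dense} with $\mathcal C'=\mathcal C_\eta$ and $\Theta_0=\pi/4$. Lemma \ref{wkb} and \eqref{lower} give $|\mathfrak d|\le(C\eta+o(1))I$.

So in every case there are lattice points $\xi^j$, with $|\xi^j|\geq1$ strictly increasing, such that
\begin{equation}\label{res}
|\mathfrak d(\xi^j)|\le2^{-j}I(\xi^j).
\end{equation}

\emph{Step 2: the linear problem has no solution.} In case (i) take $f_1=\sum_jj^{-1}|\xi^j|^{-s}\cos(\xi^j\cdot x')$. In case (ii) take $f_\mu=\p_\mu\chi$, where $\chi=\sum_jj^{-1}|\xi^j|^{-s-1}\cos(\xi^j\cdot x')$. All other data are zero. Then $f$ is $Z$-periodic and belongs to $H^s_\ul$.

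Suppose that $\phi\in H^{s+1}_\ul(\Om)$ solves $L_b\phi=0$ with the homogeneous condition on $\Ga_1$, and with $\mathcal B\phi=f_1$ (case (i)) or $\phi=\chi$ (case (ii)) on $\Ga_0$. Averaging its translates by multiples of $Z$ and taking a weak limit, we may assume that $\phi$ is $Z$-periodic. Its Fourier component at $\xi^j$ is a multiple $c_j$ of the mode \eqref{mode} from Step 1. The condition on $\Ga_0$ and Parseval's identity give
\[
|c_j\mathfrak d(\xi^j)|=\frac{|\xi^j|^{-s}}{2j},\qquad|\xi^j|^s|c_j|\,I(\xi^j)\le C\|\phi\|_{s+1}.
\]
By \eqref{res}, $2^j/(2j)\le C\|\phi\|_{s+1}$ for all $j$, which is impossible.

\emph{Step 3: the nonlinear problem.} Suppose that solutions with data $\eps_jf$ and $\|\V_j-\V_b\|_s=O(\eps_j)$ exist. For large $j$ their radial velocity does not vanish, so $B\equiv B_0$ and $S\equiv S_0$. On the cylinder where $v_2,v_3$ are prescribed we have $\varpi=0$. Hence $\om\equiv0$, by \eqref{varpi} and \eqref{om}. Thus $\hat v=\eps_jd\phi_j$, with $\phi_j=0$ on $\Ga_1$ in case (i) and $\phi_j=\chi$ on $\Ga_0$ in case (ii). The sequence $\phi_j$ is bounded in $H^{s+1}_\ul$. By \eqref{cont}, $L_b\phi_j=O(\eps_j)$ uniformly, and the linearized condition for $\mathcal G$ holds up to an error $O(\eps_j)$. A weak limit of $\phi_j$ therefore solves the linear problem of Step 2. This contradiction completes the proof.
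\end{proof}

\begin{thebibliography}{99}
\bibitem{CF} R. Courant and K. O. Friedrichs, {\it Supersonic Flow and Shock Waves}, Interscience, New York, 1948.
\bibitem{Fr} K. O. Friedrichs, {\it Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958), 333--418.
\bibitem{Go} M. E. Goldstein, {\it Unsteady vortical and entropic distortions of potential flows round arbitrary obstacles}, J. Fluid Mech. 89 (1978), 433--468.
\bibitem{KW} Y. Ke and S. Weng, {\it Smooth helically symmetric transonic flows with nonzero vorticity in a concentric cylinder}, arXiv:2403.12762.
\bibitem{Kh} M. A. Khuri, {\it Boundary value problems for mixed type equations and applications}, arXiv:1106.4000.
\bibitem{Ku} A. G. Kuz'min, {\it Boundary-Value Problems for Transonic Flow}, Wiley, 2002.
\bibitem{LM} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.
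\bibitem{Mo} C. S. Morawetz, {\it On the non-existence of continuous transonic flows past profiles I}, Comm. Pure Appl. Math. 9 (1956), 45--68.
\bibitem{Ol} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, New York, 1974.
\bibitem{WaX} C. Wang and Z. Xin, {\it Smooth transonic flows of Meyer type in de Laval nozzles}, Arch. Ration. Mech. Anal. 232 (2019), 1597--1647.
\bibitem{QW} Q. Wang, {\it Rough solutions of the 3-D compressible Euler equations}, arXiv:1911.05038.
\bibitem{WX19} S. Weng and Z. Xin, {\it A deformation-curl decomposition for three dimensional steady Euler equations} (in Chinese), Sci. Sin. Math. 49 (2019), 307--320.
\bibitem{WX23} S. Weng and Z. Xin, {\it Smooth transonic flows with nonzero vorticity to a quasi two dimensional steady Euler flow model}, arXiv:2309.07468.
\bibitem{WXY} S. Weng, Z. Xin and H. Yuan, {\it On some smooth symmetric transonic flows with nonzero angular velocity and vorticity}, arXiv:2101.00450.
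\bibitem{WXY0} S. Weng, Z. Xin and H. Yuan, {\it Steady compressible radially symmetric flows with nonzero angular velocity in an annulus}, arXiv:2101.00452.
\bibitem{WY} S. Weng and W. Yang, {\it Three-dimensional smooth transonic spiral flows with nontrivial vorticity in annular cylinders}, arXiv:2612.12721.
\end{thebibliography}
\end{document}
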